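\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=2.75cm]{geometry}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=purple]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
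\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\title[Isotrivial elliptic surfaces via translations]{Isotrivial elliptic surfaces via translations:\\ a short proof of a theorem of Fong and Maccan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic surfaces, finite group schemes, Albanese variety, positive characteristic}
\subjclass[2020]{Primary 14J27; Secondary 14L15, 14L30}

\begin{abstract}
Let $E$ be an elliptic curve, $G\subset E$ a finite subgroup scheme and $X$ a $G$-normal curve. Fong and Maccan determined the Betti numbers and the Kodaira dimension of $E\times^G X$, and its place in the classification of surfaces. We give a short proof of their theorem, using the action of the smooth connected group $E$ on the surface in place of the action of $G$ on $E\times X$. The proof needs no cohomology of quotients, no duality for torsors and no structure theory of $G$-normal curves. We also deduce the Picard rank of the surface.
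\end{abstract}

\maketitle

\section*{Introduction}

The theory of elliptic surfaces was developed over the complex numbers by Kodaira \cite{Kod63}, and carried over to positive characteristic by Bombieri and Mumford \cite{BM77,BM76}. In their work, the hyperelliptic and quasi-hyperelliptic surfaces appear as quotients of a product of two curves by a finite group scheme. The group scheme may be nonreduced, and one of the curves may be singular.

\medskip

Brion's \emph{equivariantly normal curves} \cite{Bri24} are the general setting for this construction. Let $G$ be a finite subgroup scheme of an elliptic curve $E$. A curve $X$ with a $G$-action is \emph{$G$-normal} if each finite birational equivariant morphism from a $G$-curve to $X$ is an isomorphism. To such a curve one attaches the \emph{contracted product}
\[
S=E\times^G X:=(E\times X)/G .
\]
Every smooth projective surface on which $E$ acts faithfully has this form \cite[Proposition 5.6]{Bri24}. Fong and Maccan \cite{FM26} studied these surfaces, whose elliptic fibrations they call \emph{strongly isotrivial}.

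\medskip

The ground field $k$ is algebraically closed of characteristic $p>0$. The purpose of this article is to give a simpler proof of the main theorem of Fong and Maccan.

\begin{theoremA}[{\cite[Theorem A]{FM26}}]\label{thmA}
Let $G$ be a finite subgroup scheme of an elliptic curve $E$, and let $X$ be a $G$-normal curve. Put $S=E\times^GX$ and $Y=X/G$, and write $\kappa'(X)$ for the Iitaka dimension of the dualizing sheaf $\omega_X$. Then $Y$ is a smooth curve, $S$ is a smooth relatively minimal surface, and
\[
\kappa(S)=\kappa'(X),\qquad b_1(S)=2+2g(Y),\qquad b_2(S)=2+4g(Y).
\]
Exactly one row of the following table describes $(S,X,Y)$.

\smallskip
\begin{center}
\upshape
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\kappa(S)$ & $S$ & $X$ & $g(Y)$ & $b_1(S)$ & $b_2(S)$\\ \hline
$-\infty$ & elliptic ruled & $\proj^1$ & $0$ & $2$ & $2$\\ \hline
$0$ & quasi-hyperelliptic & rational with one cusp & $0$ & $2$ & $2$\\ \hline
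$0$ & hyperelliptic & elliptic & $0$ & $2$ & $2$\\ \hline
$0$ & abelian & elliptic & $1$ & $4$ & $6$\\ \hline
$1$ & properly elliptic & $p_a(X)\geq 2$ & $\geq 0$ & $2+2g(Y)$ & $2+4g(Y)$\\ \hline
\end{tabular}
\end{center}
\smallskip

\noindent The abelian case occurs precisely when $X$ is an elliptic curve and $G$ acts on it by translations.
\end{theoremA}

The proof in \cite{FM26} computes on the possibly singular surface $E\times X$ and then takes $G$-invariants. For the Betti numbers, it describes the \'etale cohomology of a quotient by a finite group scheme, treating infinitesimal and constant groups in turn. It then applies the K\"unneth formula and lifts curves to characteristic zero. For the Kodaira dimension, it uses the relative dualizing sheaf of a $G$-torsor and a $G$-linearization of $\omega_X$ to identify the canonical ring of $S$ with a ring of invariants. Minimality comes from Blanchard's lemma, and the table relies on several of Brion's results on $G$-normal curves.

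We know of no other proof of the whole statement; the sequel \cite{FMM26} takes it as an input. The Betti numbers can also be obtained from the general comparison between a genus one fibration and its Jacobian, for which see \cite[Chapter V]{CD89} and \cite[Theorem 7.1]{Kaw22}.

\medskip

Our proof stays on the surface $S$. The curve $E$ acts on $S$, by automorphisms that we call \emph{translations}, and $X$ sits in $S$ as a fiber of $S\to E/G$. The theorem follows from four observations.
\begin{itemize}
\item No nonempty finite set is stable under translations. This rules out isolated singularities of $S$ and nodes of $X$.
\item The quotient of $\Alb(S)$ by the translations is the Jacobian of $Y$. This gives $b_1(S)$.
\item A general translation has no fixed point, so the Euler number is zero. This gives $b_2(S)$.
\item The translates of a pluricanonical divisor of $X$ sweep out a pluricanonical divisor of $S$. This gives $\kappa(S)$.
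\end{itemize}
The arguments are the same whether or not $G$ is reduced. From the theory of $G$-normal curves we use only the definition, and \'etale cohomology enters only through the two textbook identities \ref{S1} and \ref{S2} below, which hold on every smooth projective surface.

\medskip

The ingredients have precedents. The smoothness of $S$ and $Y$ and the absence of nodes are due to Brion \cite[Proposition 4.17, Corollaries 4.6 and 4.8]{Bri24}; we include direct proofs to keep the article self-contained. Letting a connected group act on the Albanese variety is the idea behind the Nishi--Matsumura theorem \cite{Mat63,Bri10}. The Albanese variety of an arbitrary elliptic surface is compared with the Jacobian of the base in \cite[\S 3]{KU85}. Moving the diagonal off itself is Lefschetz's classical argument.

\medskip

A second theorem of Fong and Maccan, \cite[Theorem B]{FM26}, gives further invariants when $G$ is diagonalizable. We revisit only its formula for the Picard rank, which needs a correction (Remark~\ref{rem:rho}). The following holds for every $G$.

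\begin{corollaryA}\label{corB}
In the situation of Theorem~\ref{thmA}, one has $\rho(S)=2+\rank\Hom(\Jac(Y),E)$.
\end{corollaryA}

Section~\ref{sec:prelim} lists the standard facts that we use, sets up the action of $E$ and proves that $S$ is smooth. In Section~\ref{sec:main}, we compute the Betti numbers and the Kodaira dimension, and conclude the proof of Theorem~\ref{thmA}. Corollary~\ref{corB} is deduced in Section~\ref{sec:rho}.

\begin{conventions*}
Varieties, in particular curves and surfaces, are integral and projective over $k$. Points are closed points, and fibers are scheme-theoretic. The action of $G$ on $X$ need not be faithful. Betti numbers are those of $l$-adic cohomology for a prime $l\neq p$. For a divisor $D$, we write $D>0$ if $D$ is effective and nonzero, and $D<0$ if $-D>0$.
\end{conventions*}

%---------------------------------------------------------------------

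\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and surfaces}

Let $T$ be a smooth surface. We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} One has $b_1(T)=2\dim\Alb(T)$; see \cite[\S 3.3]{Lie13}.
\item\label{S2} The diagonal $\Delta\subset T\times T$ satisfies $\Delta^2=2-2b_1(T)+b_2(T)$. This is the Lefschetz formula for the identity, combined with Poincar\'e duality \cite[VI, \S\S 11--12]{Mil80}.
\item\label{S3} If $f\colon T\to B$ is a morphism to a smooth curve with $f_*\cO_T=\cO_B$, then all but finitely many fibers of $f$ are integral \cite[Corollary 7.3]{Bad01}.
\item\label{S4} A curve $C\subset T$ has dualizing sheaf $\omega_C\simeq\omega_T(C)|_C$, with $\deg\omega_C=2p_a(C)-2$ and $h^0(\omega_C)=p_a(C)$. If $p_a(C)=0$, then $C\simeq\proj^1$. If $p_a(C)=1$, then $C$ is either elliptic, or rational with a single node or cusp. See \cite[III.7.11 and IV, Exercises 1.8--1.9]{Har77}.
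\item\label{S5} (Rigidity lemma.) A morphism of varieties $V\times W\to Z$ which is constant on $\{v\}\times W$ for one point $v$ factors through the projection to $V$ \cite[\S 4]{Mum70}.
\end{enumerate}

\begin{definition}\label{def:types}
The surface $T$ is \emph{relatively minimal} if it contains no smooth rational curve of self-intersection $-1$. It is \emph{ruled} if it has a morphism onto a smooth curve with all fibers $\proj^1$, and \emph{elliptic} if it has one whose general fiber is an elliptic curve. A relatively minimal elliptic surface with $\kappa=1$ is \emph{properly elliptic}. Following \cite{BM77}, a relatively minimal surface with $\kappa=0$ and $b_1=b_2=2$ is \emph{hyperelliptic} if the fibers of its Albanese morphism are elliptic curves, and \emph{quasi-hyperelliptic} if they are rational curves with one cusp.
\end{definition}

\subsection{Contracted products}

Let $E$, $G$ and $X$ be as in Theorem~\ref{thmA}. The group $G$ acts freely on $E\times X$ by $\gamma\cdot(e,x)=(e-\gamma,\gamma\cdot x)$. The quotients $q\colon E\times X\to S$ and $\pi\colon X\to Y$ exist by \cite[\S 12, Theorem 1]{Mum70}. They are finite surjective morphisms of varieties, whose fibers are the $G$-orbits as sets, and the functions on the target are the invariant functions on the source. Moreover $q$ is a $G$-torsor, of degree $|G|$. The two projections of $E\times X$ induce morphisms $f$ and $h$:
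\[
\begin{tikzcd}
E\times X \arrow[r,"q"] \arrow[d,"pr_X"'] & S \arrow[r,"h"] \arrow[d,"f"] & F:=E/G\\
X \arrow[r,"\pi"] & Y. &
\end{tikzcd}
\]
The curve $E$ acts on $S$ by $t\cdot q(e,x)=q(t+e,x)$. For this action, $h$ is equivariant and $f$ is invariant.

The map $(pr_E,q)\colon E\times X\to E\times_FS$ is a morphism of $G$-torsors over $S$, hence an isomorphism. So $x\mapsto q(0,x)$ identifies $X$ with the fiber $h^{-1}(0)$, compatibly with the actions of $G$. With this identification,
\[
X\subset S\qquad\text{and}\qquad q(e,x)=e\cdot x .
\]
We record three consequences.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The fibers of $h$ are the translates of $X$. In particular, they are integral.
\item\label{b} Every $E$-orbit maps onto $F$, so it is a curve. The orbits are the supports of the fibers of $f$, since $f^{-1}(\pi(x))=q(E\times G(k)\cdot x)=E\cdot x$ as sets.
\item\label{c} Every $E$-invariant morphism with source $S$ factors uniquely through $f$. Indeed, it is determined by its restriction to $X$, which is $G$-invariant and thus factors through $\pi$.
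\end{enumerate}

\subsection{Equivariantly normal curves}

The next lemma is the only place where $G$-normality is used.

\begin{lemma}[Brion]\label{lem:smooth}
The surface $S$ and the curve $Y$ are smooth, and $f_*\cO_S=\cO_Y$.
\end{lemma}

\begin{proof}
Let $\nu\colon S'\to S$ be the normalization. As $E\times S'$ is normal, the action of $E$ lifts to $S'$. Then $X'=\nu^{-1}(X)$ is a $G$-stable fiber of $h\circ\nu$. It is a Cartier divisor on a normal surface, so it has no isolated or embedded points. The normal locus of $S$ is open, nonempty and stable under translations, so it meets $X$. Hence the finite morphism $X'\to X$ is an isomorphism away from finitely many points, and $X'$ is integral. By $G$-normality, $X'\to X$ is an isomorphism.

By translation, every fiber of $\nu$ is now a single reduced point. Nakayama's lemma gives $\cO_S=\nu_*\cO_{S'}$, so $S$ is normal. Its singular locus is then finite and stable under translations, hence empty by \ref{b}.

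Finally, for an open subset $U\subset Y$ we have
\[
\cO(f^{-1}U)=\cO(E\times\pi^{-1}U)^G=\cO(\pi^{-1}U)^G=\cO(U).
\]
Thus $f_*\cO_S=\cO_Y$, and $Y$ is normal because $S$ is.
\end{proof}

\begin{lemma}[Brion]\label{lem:node}
The curve $X$ has no node.
\end{lemma}

\begin{proof}
Let $\tau$ be a uniformizer of $F$ at $0$, so that $h^*\tau$ is a local equation of $X$ in $S$. At a node $x$, there are local parameters $z,w$ on $S$ with $h^*\tau\equiv zw \pmod{\mathfrak m_x^3}$. The two partial derivatives of $h^*\tau$ then generate $\mathfrak m_x$, so $x$ is an isolated critical point of $h$. But $h$ is equivariant, so the whole curve $E\cdot x$ consists of critical points, a contradiction.
\end{proof}

%---------------------------------------------------------------------

\section{Isotrivial elliptic surfaces and their invariants}\label{sec:main}

\subsection{Minimality and the elliptic fibration}

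\begin{lemma}\label{lem:minimal}
The surface $S$ is relatively minimal and elliptic.
\end{lemma}

\begin{proof}
A rational curve on $S$ maps to a point of the elliptic curve $F$. By \ref{a} it is an entire fiber of $h$, so its self-intersection is $0$. By \ref{S3} and \ref{b}, a general fiber of $f$ is a reduced orbit $E/\Stab_E(x)$, which is an elliptic curve.
\end{proof}

\subsection{Betti numbers}

\begin{proposition}\label{prop:betti}
One has $b_1(S)=2+2g(Y)$ and $b_2(S)=2+4g(Y)$.
\end{proposition}

\begin{proof}
Fix a base point $x_0\in X$, and let $\alpha\colon S\to A=\Alb(S)$ be the Albanese morphism with $\alpha(x_0)=0$. The morphism $(e,s)\mapsto\alpha(e\cdot s)-\alpha(s)$ vanishes on $\{0\}\times S$. By \ref{S5},
\[
\alpha(e\cdot s)=u(e)+\alpha(s)
\]
for a morphism $u\colon E\to A$, which is a homomorphism since $u(0)=0$. Therefore, for any abelian variety $B$, the homomorphisms $A/u(E)\to B$ correspond to the pointed $E$-invariant morphisms $S\to B$. By \ref{c}, these are the pointed morphisms $Y\to B$. This is the universal property of the Jacobian, so
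\[
A/u(E)\simeq\Jac(Y).
\]
Moreover $u\neq0$, because $h$ factors through $\alpha$ and is not $E$-invariant. Hence $\dim A=1+g(Y)$, and \ref{S1} gives $b_1(S)$.

The graphs $\Gamma_t\subset S\times S$ of the translations by $t\in E(k)$ are all algebraically equivalent to $\Gamma_0=\Delta$. If $t\notin G(k)$, then $t$ has no fixed point on $F$, hence none on $S$. So $\Delta^2=\Delta\cdot\Gamma_t=0$, and \ref{S2} gives $b_2(S)=2b_1(S)-2=2+4g(Y)$.
\end{proof}

\subsection{Canonical divisor and Kodaira dimension}

\begin{proposition}\label{prop:kappa}
Both $\kappa(S)$ and $\kappa'(X)$ are equal to $-\infty$ if $p_a(X)=0$, to $0$ if $p_a(X)=1$, and to $1$ if $p_a(X)\geq2$.
\end{proposition}

\begin{proof}
Let $a\colon E\times S\to S$ be the action. The map $(pr_E,a)$ is an automorphism of $E\times S$ over $E$, so it preserves the sheaf of relative $2$-forms $pr_S^*\omega_S$. In other words, $a^*\omega_S\simeq pr_S^*\omega_S$. Since $X$ is a fiber of $h$, its normal bundle is trivial, and $\omega_S|_X\simeq\omega_X$ by \ref{S4}. Restricting to $E\times X$, we get
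\begin{equation}\label{eq:omega}
q^*\omega_S\simeq pr_X^*\omega_X .
\end{equation}

We now apply \ref{S4} to $X$. If $p_a(X)=0$, then $\omega_X=\cO_{\proj^1}(-2)$. If $p_a(X)=1$, then $\omega_X$ has degree zero and a nonzero section, so it is trivial. If $p_a(X)\geq2$, then $\omega_X$ is ample. This gives the values of $\kappa'(X)$. It also gives an integer $m\geq1$ and a divisor $D$, supported in the smooth locus of $X$, with $\omega_X^{m}\simeq\cO_X(D)$ and with $D<0$, $D=0$ and $D>0$ in the respective cases.

By \eqref{eq:omega}, we have $m\,q^*K_S\sim E\times D$. We push this forward by the finite morphism $q$ and use the projection formula \cite[Theorem 1.4 and Proposition 2.3(c)]{Ful98}:
\[
m\,|G|\,K_S\sim q_*(E\times D).
\]
If $D<0$, then $K_S$ has negative degree on an ample divisor, so $\kappa(S)=-\infty$. If $D=0$, then $K_S$ is torsion, so $\kappa(S)=0$. If $D>0$, the right-hand side is a positive combination of orbits, and by \ref{b} each orbit has a multiple which is a fiber of $f$. So a positive multiple of $K_S$ is the pullback of an ample divisor on $Y$. As $f_*\cO_S=\cO_Y$, this gives $\kappa(S)=1$.
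\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemmas~\ref{lem:smooth} and~\ref{lem:minimal} and Propositions~\ref{prop:betti} and~\ref{prop:kappa}, it only remains to identify the type of $S$. Since $X$ dominates $Y$, the genus $g(Y)$ is at most the geometric genus of $X$.

If $p_a(X)=0$, then $X\simeq\proj^1$ and $g(Y)=0$, and the elliptic surface $S$ is ruled by $h$. If $p_a(X)\geq2$, then $\kappa(S)=1$ and $S$ is properly elliptic. These are the first and last rows. Suppose from now on that $p_a(X)=1$. Then $\kappa(S)=0$ and $g(Y)\leq1$. By \ref{S4} and Lemma~\ref{lem:node}, the curve $X$ is elliptic, or rational with one cusp.

\smallskip

Assume that $g(Y)=0$. Then $b_1(S)=b_2(S)=2$, so $\Alb(S)$ is an elliptic curve and $h=\beta\circ\alpha$ for an isogeny $\beta\colon\Alb(S)\to F$. The divisor $X=\alpha^*\beta^*(0)$ is prime, which forces $\deg\beta=1$. Thus $h$ is the Albanese morphism, and its fibers are isomorphic to $X$. By Definition~\ref{def:types}, $S$ is quasi-hyperelliptic if $X$ has a cusp, and hyperelliptic if $X$ is elliptic.

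\smallskip

Assume that $g(Y)=1$. Then $X$ is elliptic, and we choose origins making $\pi$ an isogeny. The morphism $(\gamma,x)\mapsto\gamma\cdot x-x$ sends $G\times X$ into the affine scheme $\ker\pi$. As $\cO(G\times X)=\cO(G)$, it factors through $G$. Hence $\gamma\cdot x=x+c(\gamma)$ for a morphism $c\colon G\to X$, which is a homomorphism by the axioms of an action. So $G$ acts by translations, and $S$ is the quotient of the abelian surface $E\times X$ by a finite subgroup scheme. It is therefore an abelian surface. Conversely, if $G$ acts by translations on an elliptic curve $X$, then $Y$ is isogenous to $X$ and $g(Y)=1$.
\end{proof}

%---------------------------------------------------------------------

\section{A consequence: on the Picard rank}\label{sec:rho}

Theorem~\ref{thmA} shows that $S$ and $F\times Y$ have the same second Betti number. This is enough to compare their N\'eron--Severi groups. For a general genus one fibration, the analogous comparison with the Jacobian fibration is in \cite[Theorem 7.1]{Kaw22}.

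\begin{proof}[Proof of Corollary~\ref{corB}]
The morphism $\varphi=(h,f)\colon S\to F\times Y$ is finite and surjective, because $q$ and $\varphi\circ q$ are. On $l$-adic cohomology in degree two, we have $\varphi_*\varphi^*=\deg\varphi$, and both spaces have dimension $2+4g(Y)$. So $\varphi^*$ and $\varphi_*$ are both isomorphisms. They send divisor classes to divisor classes, and the $\Q_l$-span of these classes has dimension equal to the Picard rank. Hence $\rho(S)=\rho(F\times Y)$. Finally, $\NS(F\times Y)\simeq\Z^2\oplus\Hom(\Jac(Y),F)$ by the classical theory of correspondences between curves, and $F$ is isogenous to $E$.
\end{proof}

\begin{remark}\label{rem:rho}
In the arXiv version of \cite[Theorem B]{FM26}, the Picard rank for diagonalizable $G$ is given with $\Alb(X)$ in place of $\Jac(Y)$. That formula can exceed $b_2(S)$. Take $p\neq2$ and $X=E$, and let a subgroup $G\simeq\boldsymbol{\mu}_2$ of $E$ act on $X$ by $x\mapsto-x$. Then $Y=\proj^1$ and $\rho(S)=b_2(S)=2$, whereas $2+\rank\Hom(\Alb(X),E)\geq3$. This has no bearing on Theorem~\ref{thmA}.
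\end{remark}

%---------------------------------------------------------------------

\end{document}
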